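\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\DontPrintSemicolon
\SetKwFor{Loop}{repeat}{}{}

\begin{document}

\title{Resilient Selection without a Recursion Stack}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the faulty RAM model, an adversary may overwrite memory at any time, apart from a constant number of reliable cells. Kopelowitz and Talmon proved that selection remains possible in this model in deterministic $O(n)$ worst-case time, with a rank error no larger than the number $\alpha$ of faults that actually occur. Their algorithm protects the double recursion of the median-of-medians algorithm by means of two specially built stacks.

This paper gives a short, self-contained proof of the same theorem that needs no stack. The selection algorithm is a single loop of partitioning steps. Its pivots come from a procedure that proposes a median of medians and, if the proposal is too extreme, moves the offending elements to the end of the array and tries again. A counting argument shows that seven failures in a row require linearly many faults. No variable is replicated, no majority is taken, and no bound on the number of faults has to be known.
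\end{abstract}

\section{Introduction}
\label{sec:introduction}

Memory chips occasionally change their contents without warning, for instance when struck by radiation~\cite{Bau05}. An error in a key affects one datum, but an error in an index or a return address can derail a whole computation. An algorithm meant for such hardware should therefore keep as little control information in memory as it can. This paper shows that linear-time selection needs none outside a constant number of cells.

\subsection{The Faulty RAM Model}

The faulty RAM (FRAM) of Finocchi and Italiano~\cite{FI08} is a RAM with cells of $\Theta(\log n)$ bits, of which only $O(1)$ are \emph{reliable}. A \emph{fault} replaces the content of an unreliable cell by a value of the adversary's choice. Faults may happen at any moment, may strike the same cell repeatedly, and give no signal to the algorithm. Their number in an execution is denoted by $\alpha$, and is at most a parameter $\delta$. An algorithm is \emph{resilient} if it meets its specification against every adversary. For selection, the specification asks for the $k^{th}$ smallest input element up to a rank error of $\alpha$ (Definition~\ref{def:selection}).

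\subsection{Previous Work}

\paragraph{Resilient Sorting and Searching:}
These were the first problems studied in the model, by Finocchi and Italiano~\cite{FI08} and by Finocchi, Grandoni and Italiano~\cite{FGI09}. De Stefani and Silvestri~\cite{DS15} later showed how sorting benefits from a larger reliable memory.

\paragraph{Selection with Error $O(\delta)$:}
Gieseke, Moruz and Vahrenhold~\cite{GMV10} gave a randomized algorithm as a tool for building $k$-d trees. Babenko and Pouzyrevsky~\cite{BP12} gave a deterministic one, with a running time that grows with $\delta$, as a tool for sorting.

\paragraph{Selection with Error $\alpha$:}
The closest work is that of Kopelowitz and Talmon~\cite{KT12} (see also~\cite{Tal12}), who proved Theorem~\ref{thm:main} below. Theirs is the only earlier proof known to the author. It adapts the algorithm of Blum, Floyd, Pratt, Rivest and Tarjan~\cite{BFPRT73}, checking the result of each of its two recursive calls and repeating the call when the check fails.

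\subsection{Results}

\paragraph{Deterministic Resilient Selection Algorithm:}
The contribution of this paper is a simpler proof of the main theorem of~\cite{KT12}.

\begin{theorem}[Kopelowitz and Talmon]
\label{thm:main}
Resilient selection can be solved deterministically in $O(n)$ worst-case time, whatever the number of faults, and without knowledge of $\delta$.
\end{theorem}

The algorithm only compares and copies elements, allows equal keys, and uses $O(n)$ unreliable cells. The proof relies on no outside result, and the constants in it are not optimized.

Three ideas are taken from~\cite{KT12}: clamping a value between two reliable bounds, checking a candidate by counting and charging repeated work to faults, and giving up once $\alpha \geq n$ is certain. Groups of five come from~\cite{BFPRT73}, and the outer loop is Hoare's~\cite{Hoa61}. The new ingredient is the pivot procedure of Section~\ref{sec:pivot}, together with Lemma~\ref{lem:seven}.

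\subsection{Recursion}

In~\cite{KT12}, each suspended call must remember its size, its type, its target rank and two bounds. Sizes are recovered by inverting a size function, using remainders packed into a reliable stack of bits, and sub-arrays are padded to make the inversion possible. Ranks and bounds are replicated on a second stack and recovered by majority. Since they may still be lost, correctness is proved by an induction over the recursion tree that allows for damaged calls. All of this becomes unnecessary, for the following reasons.

\begin{enumerate}
\item \emph{One Exact Instance:} Only the outer loop has a target rank and bounds, so these fit in reliable memory. Its correctness does not depend on the pivots.
\item \emph{One Recursive Question:} Every call of the pivot procedure asks only for an element that is not too extreme in its array. There is one call site, and all sizes are powers of ten, so a suspended call has nothing to remember.
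\item \emph{Progress by Reordering:} A median of medians is less central in the array than it is among the medians, so an attempt may fail even without faults. A failed attempt reorders the array so that the same elements cannot cause the next few failures. Unless faults are numerous, a call then makes at most seven attempts, each on an array ten times smaller.
\end{enumerate}

\subsection{Related Work}

\paragraph{Iterated Medians:}
Taking medians of small groups level after level is the remedian of Rousseeuw and Bassett~\cite{RB90}; see also Battiato et al.~\cite{BCCCH00}. The pivot procedure descends in the same way. Without its checks and retries, such a descent does not guarantee a constant fraction of the elements on each side of its output.

\paragraph{Implicit Selection:}
Lai and Wood~\cite{LW88} select in linear time with $O(1)$ extra cells in the fault-free RAM. Implicit algorithms of this kind encode their bookkeeping in the order of the elements. Here the order also carries information, but it is never decoded into an index or an address.

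\paragraph{Unreliable Comparisons:}
Huang, Liu and Rutschmann~\cite{HLR23} use rounds of medians of random triples for approximate selection when comparisons err at random. In their setting the stored data remain intact.

\subsection{Organization}

Section~\ref{sec:preliminaries} fixes the terminology and a partitioning routine. Section~\ref{sec:pivot} treats the pivot procedure, and Section~\ref{sec:select} derives Theorem~\ref{thm:main} from it. Section~\ref{sec:recursion} spells out how the recursion runs without a stack.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Definitions}

The input is an array $X[1,n]$ over a totally ordered set, together with an integer $k \in [1,n]$. The initial content of the array is written $X^0$. As in~\cite{KT12}, a corrupted array cell still holds some element of the ordered set. All scalar variables are kept in reliable memory.

\begin{definition}
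\label{def:selection}
A selection algorithm is \emph{resilient} if, in every execution with $\alpha$ faults, its output $e$ satisfies
\[
|\{i : X^0[i] \leq e\}| \geq k-\alpha
\qquad\text{and}\qquad
|\{i : X^0[i] < e\}| \leq k-1+\alpha .
\]
\end{definition}

For distinct keys, this places $|\{i : X^0[i] \leq e\}|$ in $[k-\alpha,k+\alpha]$, which is the requirement of~\cite{KT12}. The form above also makes sense for equal keys. When $\alpha \geq n$, every output satisfies it.

The proofs follow individual \emph{items}. Each input cell starts with an item, and filling an auxiliary array creates a new item in each of its cells. Otherwise the algorithm changes arrays only by swaps, which move items. A fault \emph{hits} the item in the affected cell, changing its value but not its position. (A fault between the read and the write of a swap is erased and hits nothing.) Thus each fault hits at most one item, and an item keeps its value throughout any period in which it is not hit.

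\subsection{Basic Procedures}

The following routine, called a \emph{sweep}, is Lomuto's partitioning scheme~\cite{Ben86}. A \emph{test} is a comparison with a value held in reliable memory.

\begin{lemma}
\label{lem:sweep}
Given an array $A[1,m]$ and a test, a sweep takes $O(m)$ time and tests each item once. If $t$ items pass, then these end in the last $t$ cells, and no item moves more than $t$ cells toward the front.
\end{lemma}

\begin{proof}
Start with $t=0$. For $j=1,\ldots,m$, increment $t$ if $A[j]$ passes, and swap $A[j]$ with $A[j-t]$ if it does not. After step $j$, the items that have passed occupy $A[j-t+1,j]$, and later cells are untouched. An item moves toward the front only at the step where it fails the test, and then by the current value of $t$. \qed
\end{proof}

\section{Resilient Pivot Algorithm}
\label{sec:pivot}

\subsection{Algorithm Description}

There is one auxiliary array $A_m$ of length $m$ for each power of ten $m \leq n$. The procedure \emph{Pivot}$(m)$, said to run at \emph{level} $m$, looks for a value with at least a twentieth of $A_m$ on each side. Its medians are taken from the \emph{first half} of $A_m$ only. Each is computed by reading five cells into reliable memory.

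\medskip
\begin{algorithm}[H]
\If{$m=1$\label{ln:start}}{\Return $A_1[1]$\;}
\Loop{}{
  \For{$j \in [1..m/10]$}{$A_{m/10}[j] \leftarrow$ median of the group $A_m[5j-4,5j]$\;}
  $x \leftarrow$ Pivot($m/10$)\label{ln:call}\;
  \uIf{a scan of $A_m$ finds fewer than $m/20$ values $\leq x$\label{ln:check}}{
    sweep $A_m$ with the test ``$\leq x$'' \quad \# low failure\;}
  \uElseIf{a scan of $A_m$ finds fewer than $m/20$ values $\geq x$}{
    sweep $A_m$ with the test ``$\geq x$'' \quad \# high failure\;}
  \Else{\Return $x$\;}
}
\caption{Pivot($m$)}
\end{algorithm}
\medskip

An iteration of the main loop is an \emph{attempt}, and $x$ is its \emph{candidate}. The code gives the following property directly, also for $m=1$.

\begin{quote}
(P) If \emph{Pivot}$(m)$ returns $x$, then it has read at least $m/20$ distinct items of $A_m$ with a value $\leq x$, and at least $m/20$ with a value $\geq x$.
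\end{quote}

Faults cannot disturb the recursion itself, by the next lemma, which is proved in Section~\ref{sec:recursion}.

\begin{lemma}
\label{lem:recursion}
\emph{Pivot} can be executed with all its control information in $O(1)$ reliable cells, at a cost of $O(1)$ time per call.
\end{lemma}

\subsection{Analysis}

\begin{lemma}
\label{lem:seven}
If seven consecutive attempts of a call at level $m$ fail, then at least $m/1200$ faults occur in $A_m$ and $A_{m/10}$ during these attempts.
\end{lemma}

\begin{proof}
Suppose that the number of these faults is $f<m/1200$. Call an item of $A_m$ \emph{clean} if it is not hit during the seven attempts. Four of the failures are of the same kind, and by symmetry they may be assumed low. Let $x_1,\ldots,x_4$ be their candidates, in order of time. Let $S_i$ be the set of clean items of value at most $x_i$ that lie in the first half of $A_m$ when the attempt of $x_i$ begins.

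\emph{Each $S_i$ has more than $m/80$ items.} By (P), the recursive call that returned $x_i$ read at least $m/200$ items of $A_{m/10}$ with a value $\leq x_i$. Each was created as the median of a different group. Discard such a median if it was hit, or if its group contains an item that is not clean. A fault causes at most one discard, so at least $m/200-f>m/240$ medians remain. The group of each one contributes three items to $S_i$.

\emph{The sets $S_i$ are disjoint.} In each of the seven sweeps, fewer than $m/20+f$ items pass, because every clean item that passes was counted by the scan that triggered the sweep. All of $S_i$ passes in the sweep for $x_i$. From that sweep to the beginning of any later one of the seven attempts, there are at most six sweeps, including this one. By Lemma~\ref{lem:sweep}, the items of $S_i$ are then still within the last $6(m/20+f)<m/2$ cells. Hence they belong to no later $S_j$.

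It follows that more than $4\cdot m/80=m/20$ clean items have value at most $\max_i x_i$. The attempt with the largest of the four candidates counted all of them in line~\ref{ln:check}, so it was not a low failure. This is a contradiction. \qed
\end{proof}

\begin{lemma}
\label{lem:time}
A call \emph{Pivot}$(M)$ during which $f$ faults occur takes $O(M+f)$ time.
\end{lemma}

\begin{proof}
Let $f_m$ be the number of these faults that occur in $A_m$. For $m=10,100,\ldots,M$, let $N_m$ be the total number of attempts begun at level $m$, and put $N_{10M}=1$. There are at most $N_{10m}$ calls at level $m$.

A call with $F$ failures begins at most $F+1 \leq 7+7\lfloor F/7\rfloor$ attempts, and contains $\lfloor F/7\rfloor$ disjoint runs of seven failures. Over all calls at level $m$ these runs are disjoint in time, so by Lemma~\ref{lem:seven} there are at most $1200(f_m+f_{m/10})/m$ of them. Therefore
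\[
mN_m \;\leq\; \tfrac{7}{10}\,(10m\,N_{10m}) + 8400\,(f_m+f_{m/10}).
\]
In particular, going down from $m=M$, every $N_m$ is finite. Summing over the levels, $W=\sum_{m=10}^{M} mN_m$ satisfies $W \leq \frac{7}{10}(W+10M)+16800f$, so $W=O(M+f)$. An attempt at level $m$ takes $O(m)$ time apart from the attempts below it, so the running time is $O(1+W)$. \qed
\end{proof}

\section{Deterministic Resilient Selection Algorithm}
\label{sec:select}

\subsection{Algorithm Description}

The algorithm narrows a \emph{window} $X[l,r]$ around position $k$. An iteration of its loop is a \emph{round}. To partition the window around $p$, it sweeps the window with the test ``$\geq p$'', and then sweeps the items that passed with the test ``$>p$''. This yields three blocks, possibly empty. Among the items not hit during the round, the blocks hold those smaller than, equal to, and larger than $p$, respectively.

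\medskip
\begin{algorithm}[H]
$l \leftarrow 1$, $r \leftarrow n$, $lb \leftarrow -\infty$, $ub \leftarrow \infty$\;
\Loop{}{
  $M \leftarrow$ the largest power of ten not exceeding $r-l+1$\;
  copy $X[l,l+M-1]$ to $A_M$\;
  $p \leftarrow$ Pivot($M$)\;
  partition the window around $p$ into $X[l,a-1]$, $X[a,b]$, $X[b+1,r]$\;
  $e \leftarrow \min(\max(p,lb),ub)$\;
  \uIf{$k<a$}{$r \leftarrow a-1$, $ub \leftarrow e$\;}
  \uElseIf{$k>b$}{$l \leftarrow b+1$, $lb \leftarrow e$\;}
  \Else{\Return $e$\;}
}
\caption{Select($X$, $k$)}
\end{algorithm}
\medskip

Note that the partition uses the pivot $p$ itself, while the bounds and the output use its clamped value $e$.

\subsection{Analysis}

\begin{theorem}
\label{thm:alpha}
\emph{Select} is resilient and takes $O(n+\alpha)$ time.
\end{theorem}

\begin{proof}
\emph{Correctness.} Call an item of $X$ \emph{intact} if it is never hit. At most $\alpha$ items are not intact. Each round begins with $l \leq k \leq r$ and $lb \leq ub$, and with the following invariant: intact items are $\leq lb$ to the left of the window, in $[lb,ub]$ inside it, and $\geq ub$ to its right. This holds initially.

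The map $v \mapsto \min(\max(v,lb),ub)$ is monotone, sends $p$ to $e$, and fixes the value of every intact item in the window. Such an item is therefore $\leq e$ if it is $\leq p$, and $\geq e$ if it is $\geq p$. Since also $lb \leq e \leq ub$, after the partition
\begin{center}
intact items are $\leq e$ in $X[1,b]$, and $\geq e$ in $X[a,n]$.
\end{center}
So either update preserves the invariant. If $e$ is returned, then $a \leq k \leq b$. In that case $X[1,k]$ contains at least $k-\alpha$ intact items, all of them $\leq e$. Moreover, an item whose input value is $<e$ either lies in $X[1,k-1]$ or is not intact, so there are at most $k-1+\alpha$ such items.

\emph{Running time.} Consider a round that starts with a window of size $s$, suffers $f$ faults, and removes $d$ items from the window. For the last round put $d=s$. By Lemma~\ref{lem:time}, the round takes $O(s+f)$ time.

Suppose that $k>b$; the case $k<a$ is symmetric. By (P), at least $M/20>s/200$ items of $A_M$ were read with a value $\leq p$. They are copies of distinct items of the window, and for all but $f$ of them neither the copy nor the original is hit during the round. These originals land in $X[l,b]$ and are removed. Hence $d \geq s/200-f$, which also holds in the last round.

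Every round thus has $1 \leq s \leq 200(d+f)$ and takes $O(d+f)$ time. Over all rounds, the values of $d$ sum to at most $n$, and those of $f$ to at most $\alpha$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:alpha}, there is an absolute constant $C$ such that \emph{Select} ends within $C(n+\alpha)$ steps. Run it while counting its steps in reliable memory. If it ends within $2Cn$ steps, return its output, which is correct. Otherwise, stop and return $X[1]$. In this case more than $n$ faults have already occurred, since otherwise continuing the execution without further faults would violate the bound. Every output is then correct. The time is $O(n)$, and $\delta$ is never used. \qed
\end{proof}

\section{Recursion Implementation}
\label{sec:recursion}

\begin{proof}[of Lemma~\ref{lem:recursion}]
Store $A_m$ in cells $m,\ldots,2m-1$ of a work area of $2n$ cells. These ranges are disjoint, and the address of $A_m$ is determined by $m$. Keep the top level $M$, the current level $m$, the candidate $x$, and the counters of the current scan or sweep in reliable memory.

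The only recursive call is in line~\ref{ln:call} of \emph{Pivot}, and the only variable whose value is needed after it is $m$. To make the call, divide $m$ by ten and jump to line~\ref{ln:start}. To return, put the result in $x$ and leave the procedure if $m=M$; otherwise multiply $m$ by ten and jump to line~\ref{ln:check}. \qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP12}
M.~Babenko and I.~Pouzyrevsky.
Resilient quicksort and selection.
In \emph{Computer Science -- Theory and Applications (CSR)}, 2012.

\bibitem{BCCCH00}
S.~Battiato, D.~Cantone, D.~Catalano, G.~Cincotti, and M.~Hofri.
An efficient algorithm for the approximate median selection problem.
In \emph{CIAC}, 2000.

\bibitem{Bau05}
R.~C. Baumann.
Radiation-induced soft errors in advanced semiconductor technologies.
\emph{IEEE Transactions on Device and Materials Reliability}, 5(3), 2005.

\bibitem{Ben86}
J.~Bentley.
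\emph{Programming Pearls}.
Addison-Wesley, 1986.

\bibitem{BFPRT73}
M.~Blum, R.~W. Floyd, V.~Pratt, R.~L. Rivest, and R.~E. Tarjan.
Time bounds for selection.
\emph{Journal of Computer and System Sciences}, 7(4):448--461, 1973.

\bibitem{DS15}
L.~De Stefani and F.~Silvestri.
Exploiting non-constant safe memory in resilient algorithms and data structures.
\emph{Theoretical Computer Science}, 2015. arXiv:1305.3828.

\bibitem{FGI09}
I.~Finocchi, F.~Grandoni, and G.~F. Italiano.
Optimal resilient sorting and searching in the presence of memory faults.
\emph{Theoretical Computer Science}, 410(44), 2009.

\bibitem{FI08}
I.~Finocchi and G.~F. Italiano.
Sorting and searching in faulty memories.
\emph{Algorithmica}, 52(3), 2008.

\bibitem{GMV10}
F.~Gieseke, G.~Moruz, and J.~Vahrenhold.
Resilient $k$-d trees: $k$-means in space revisited.
In \emph{ICDM}, 2010.

\bibitem{Hoa61}
C.~A.~R. Hoare.
Algorithm 65: Find.
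\emph{Communications of the ACM}, 4(7):321--322, 1961.

\bibitem{HLR23}
S.~Huang, C.-H. Liu, and D.~Rutschmann.
Approximate selection with unreliable comparisons in optimal expected time.
In \emph{STACS}, 2023. arXiv:2205.01448.

\bibitem{KT12}
T.~Kopelowitz and N.~Talmon.
Selection in the presence of memory faults, with applications to in-place resilient sorting.
In \emph{ISAAC}, 2012. arXiv:1204.5229.

\bibitem{LW88}
T.~W. Lai and D.~Wood.
Implicit selection.
In \emph{SWAT}, 1988.

\bibitem{RB90}
P.~J. Rousseeuw and G.~W. Bassett Jr.
The remedian: a robust averaging method for large data sets.
\emph{Journal of the American Statistical Association}, 85:97--104, 1990.

\bibitem{Tal12}
N.~Talmon.
\emph{Selection in the Presence of Memory Faults, with Applications to In-place Resilient Sorting}.
M.Sc.\ thesis, Weizmann Institute of Science, 2012.

\end{thebibliography}

\end{document}
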